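\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}
\newcommand{\fa}{{\mathfrak{a}}}
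\newcommand{\id}{{\mathrm{id}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[On Lefschetz decompositions for complete intersections]{On Lefschetz decompositions for\\ Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a smooth Fano complete intersection of dimension at least three and index $m \ge 2$
every nonzero admissible subcategory with $m$ semiorthogonal consecutive twists is generated by a line bundle.
Thus the residual category (the Kuznetsov component) is unique up to twist.
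For hypersurfaces of degree at least three we show that the standard Lefschetz decomposition is minimal
and is, up to twist, the only one of length $m$.
When the index exceeds the smallest degree of the equations by at most one, we list all Lefschetz decompositions.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers.
Let $X$ be a smooth Fano variety with an ample line bundle $\cO(1)$ such that $\omega_X \cong \cO(-m)$,
and denote by $\Db(X)$ the bounded derived category of coherent sheaves on $X$.
This paper is about the semiorthogonal decompositions of $\Db(X)$ that are compatible with the twist by $\cO(1)$.
The first two notions below are due to Kuznetsov~\cite{Ku07,Ku08}, and the third to Kuznetsov and Smirnov~\cite{KS}.

\begin{definition}
(i) A \textsf{Lefschetz decomposition} of \textsf{length} $l$ is a semiorthogonal decomposition
\begin{equation}
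\label{eq:lefschetz}
\Db(X) = \big\langle \cA_0, \cA_1(1), \dots, \cA_{l-1}(l-1) \big\rangle,
\qquad
\cA_0 \supset \cA_1 \supset \dots \supset \cA_{l-1} \ne 0.
\end{equation}
Serre duality implies $l \le m$.

(ii) It is \textsf{minimal} if no Lefschetz decomposition has its first block strictly contained in $\cA_0$.

(iii) An admissible subcategory $\fa \subset \Db(X)$ is \textsf{primitive} if the sequence $\fa, \fa(1), \dots, \fa(m-1)$ is semiorthogonal.
Its \textsf{residual category} is $\langle \fa, \fa(1), \dots, \fa(m-1) \rangle^\perp$.
\end{definition}

The nonzero primitive subcategories are precisely the last blocks of Lefschetz decompositions of length $m$.

\begin{example}
\label{example:ci}
Let $X \subset \bP^{n+c}$ be a smooth Fano complete intersection of dimension $n$ and type $(d_1,\dots,d_c)$,
where $c \ge 1$ and $2 \le d_1 \le \dots \le d_c$. Its index is
\begin{equation*}
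m = n + c + 1 - (d_1 + \dots + d_c).
\end{equation*}
The subcategory $\langle \cO \rangle$ is primitive.
Its residual category $\cR_X$ is known as the Kuznetsov component of $X$, see~\cite{Ku19,KP}. We call
\begin{equation}
\label{eq:standard}
\Db(X) = \big\langle \langle \cR_X, \cO \rangle, \cO(1), \dots, \cO(m-1) \big\rangle
\end{equation}
the \textsf{standard} Lefschetz decomposition.
\end{example}

\begin{example}
\label{example:q4}
The standard decomposition need not be minimal.
Indeed, the four-dimensional quadric $\G(2,4)$, with tautological bundle $\cU$, has the smaller Lefschetz decomposition
\begin{equation*}
\Db(\G(2,4)) = \big\langle \langle \cO, \cU^* \rangle, \langle \cO(1), \cU^*(1) \rangle, \cO(2), \cO(3) \big\rangle.
\end{equation*}
\end{example}

\begin{example}
Primitive subcategories can be large.
If $k$ and $N$ are coprime, Fonarev~\cite{Fo} constructed a primitive subcategory on the Grassmannian $\G(k,N)$
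which is generated by $\frac1N\binom{N}{k}$ exceptional bundles and has zero residual category.
\end{example}

A Lefschetz decomposition is the input for homological projective duality~\cite{Ku07}
and for a categorical resolution of the cone over $X$~\cite{Ku08}.
Both constructions give their best results when the decomposition is minimal.
In this connection Kuznetsov asked for conditions under which an admissible subcategory is the first block
of a Lefschetz decomposition~\cite[Question~2.2]{Ku14}.
For complete intersections the basic problem is the following.

\begin{question}
\label{question}
Let $X$ be a smooth Fano complete intersection.
Does $\Db(X)$ have nonzero primitive subcategories other than the twists of $\langle \cO \rangle$?
Is the decomposition~\eqref{eq:standard} minimal, and is it unique?
\end{question}

Numerical invariants are not enough to answer questions of this kind.
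An admissible subcategory may be a phantom, i.e., have zero Grothendieck group and zero Hochschild homology,
even on a rational surface~\cite{Kr}.
Moreover, semiorthogonal decompositions do not have the Jordan--H\"older property~\cite{Ku13}.
When $\cR_X$ is a connected Calabi--Yau category it is indecomposable~\cite{Ku19},
but this covers only special degrees, and it does not constrain decompositions that are not refinements of~\eqref{eq:standard}.

In the rest of the paper $X$ is a complete intersection as in Example~\ref{example:ci} with
\begin{equation*}
n \ge 3 \qquad\text{and}\qquad m \ge 2.
\end{equation*}
No genericity is assumed.
Given the second inequality, the first excludes only the quadric surface.
Our main result answers the first part of Question~\ref{question} for all such $X$.

\begin{thm}
\label{thm:primitive}
Every nonzero primitive subcategory of $\Db(X)$ is equal to $\langle \cO(k) \rangle$ for some $k \in \bZ$.
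In particular, its residual category is a twist of $\cR_X$.
\end{thm}

For hypersurfaces we also answer the second part.

\begin{thm}
\label{thm:hypersurface}
Assume that $X$ is a hypersurface of degree $d \ge 3$.
Then every Lefschetz decomposition of $\Db(X)$ of length $m$ is a twist of the standard one,
and the standard decomposition is minimal.
\end{thm}

If the index is not too large, no condition on the length or the codimension is needed,
and we get a full answer to Kuznetsov's question for $X$.

\begin{thm}
\label{thm:all}
Assume $m \le d_1 + 1$.
If $\fa \subset \Db(X)$ is a nonzero admissible subcategory and the pair $\fa, \fa(1)$ is semiorthogonal,
then $\fa = \langle \cO(k) \rangle$ for some $k \in \bZ$.
Consequently, the Lefschetz decompositions of $\Db(X)$ are exactly
\begin{equation}
\label{eq:list}
\Db(X) = \big\langle \cA_0, \cO(k+1), \dots, \cO(k+l-1) \big\rangle,
\qquad k \in \bZ, \quad 1 \le l \le m,
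\end{equation}
where $\cA_0$ is the orthogonal to the listed line bundles.
The minimal ones are the twists of the standard decomposition.
\end{thm}

Example~\ref{example:q4}, where $d_1 = 2$ and $m = d_1 + 2$, shows that
neither the condition $d \ge 3$ in Theorem~\ref{thm:hypersurface} nor the bound in Theorem~\ref{thm:all} can be dropped.

The closest earlier results we know are splitting criteria for vector bundles.
\v{C}esnavi\v{c}ius~\cite[Theorem~4.1]{Ce}, extending work of Kempf, Luk--Yau, Huneke--Wiegand, and Dao~\cite{Ke,LY,HW,Da},
proved that a bundle $E$ on a complete intersection of dimension at least three is a sum of line bundles
if $\Ext^1(E,E(t))$ and $\Ext^2(E,E(t))$ vanish for all $t \in \bZ$.
In our situation the objects are arbitrary complexes, and we control only one or two twists.

Our method is to embed the cotangent bundle of $X$ into a vector bundle $\cQ$
that has a resolution by sums of $\cO(-2)$ and $\cO(-1)$.
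The available vanishing kills the image of the Atiyah class, so the cohomology sheaves of all objects of $\fa$
acquire functorial connections with values in $\cQ$.
Functoriality forces these to be genuine connections on the punctured cone over $X$, and this is enough to split the sheaves.
When only the pair $\fa, \fa(1)$ is known to be semiorthogonal, the missing vanishing comes from Hochschild homology.

\begin{rmk}
We do not treat the case $m = 1$. There every admissible subcategory is primitive,
and Question~\ref{question} becomes the problem of classifying all semiorthogonal decompositions.
For $m > d_1 + 1$ our results determine the blocks $\cA_i$ with $i \ge 2$ of any Lefschetz decomposition
(Corollary~\ref{cor:third-block}), but they determine $\cA_1$ only in the situation of Theorem~\ref{thm:hypersurface}.
\end{rmk}

Here is the plan of the paper.
In Section~\ref{section:connections} we discuss connections and construct the bundle $\cQ$.
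Section~\ref{section:splitting} contains the splitting criterion for subcategories.
In Section~\ref{section:primitive} we deduce Theorems~\ref{thm:primitive} and~\ref{thm:all},
and in Section~\ref{section:hypersurfaces} we prove Theorem~\ref{thm:hypersurface}.

\section{Connections on complete intersections}
\label{section:connections}

Write $\bP^{n+c} = \bP(V)$, let $f_1,\dots,f_c$ be the equations of $X$,
and let $\cN^* = \bigoplus_j \cO(-d_j)$ be its conormal bundle.
We will often use that
\begin{equation}
\label{eq:acm}
H^i(X,\cO(t)) = 0 \qquad\text{for $0 < i < n$ and all $t$},
\end{equation}
and that $\cO(t)$ is acyclic if and only if $-m < t < 0$.

\subsection{Generalized connections}

Let $Z$ be a smooth connected variety and let $\cV$ be a vector bundle on $Z$ containing $\Omega_Z$ as a subbundle.

\begin{definition}
A \textsf{$\cV$-connection} on a coherent sheaf $F$ is a $\bC$-linear map of sheaves $\nabla \colon F \to F \otimes \cV$ such that
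\begin{equation*}
\nabla(gs) = g\nabla(s) + s \otimes dg
\end{equation*}
for local sections $g$ of $\cO_Z$ and $s$ of $F$.
A morphism of sheaves with $\cV$-connections is \textsf{horizontal} if it commutes with the connections.
\end{definition}

No integrability is required. The next lemma is standard.

\begin{lemma}
\label{lemma:horizontal}
A coherent sheaf with a $\cV$-connection is locally free.
A horizontal morphism that vanishes on the fiber at one point is zero.
\end{lemma}
\begin{proof}
Near a point $x$ we choose a projection $\cV \to \Omega_Z$ and obtain ordinary connections.
Let $s_1,\dots,s_r$ be a minimal set of generators of $F$ at $x$.
Suppose there is a nontrivial relation $\sum a_is_i = 0$,
and choose it so that the least order of vanishing $e \ge 1$ of the $a_i$ at $x$ is as small as possible.
Differentiating along a suitable vector field we get a relation of order $e - 1$, a contradiction.

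The derivatives of the matrix entries of a horizontal morphism lie in the ideal generated by these entries.
So, if the entries vanish at $x$, they vanish there to infinite order, and the morphism is zero.
\end{proof}

\subsection{Connections on the cone}

Define the vector bundle $\cP$ on $X$ by the exact sequence
\begin{equation*}
0 \to \cN^* \xrightarrow{\ df\ } V^* \otimes \cO(-1) \to \cP \to 0,
\end{equation*}
where $df$ is the Jacobian matrix of the equations.
This is the bundle of $\bC^*$-invariant $1$-forms on the punctured affine cone over $X$.
Contraction with the Euler vector field gives an exact sequence
\begin{equation*}
0 \to \Omega_X \to \cP \to \cO \to 0.
\end{equation*}
The composition of a $\cP$-connection on $F$ with the map $\cP \to \cO$ is an $\cO$-linear endomorphism of $F$,
which we call the \textsf{weight} of the connection.
For instance, differentiation of homogeneous functions of degree one is a $\cP$-connection on $\cO(1)$ of weight $1$.

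The following is a version of the classical link between connections and splitting, cf.~\cite{Ke,LY}.

\begin{lemma}
\label{lemma:split}
A coherent sheaf $F$ on $X$ that has a $\cP$-connection is a direct sum of line bundles $\cO(k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:horizontal} the sheaf $F$ is locally free.
The weight $\varphi$ has constant characteristic polynomial, so $F$ is the sum of its generalized eigenbundles.
A direct summand inherits a connection by inclusion and projection, so we may assume that $F \ne 0$ and $\varphi$ has a single eigenvalue $\lambda$.

Let $\gamma \colon \bP^1 \to X$ be a morphism of degree $\delta > 0$.
Pushing out $\gamma^*\cP$ along $\gamma^*\Omega_X \to \Omega_{\bP^1}$ we get an extension
\begin{equation*}
0 \to \Omega_{\bP^1} \to \cP_\gamma \to \cO_{\bP^1} \to 0,
\end{equation*}
and $\cP$-connections pull back to $\cP_\gamma$-connections, compatibly with weights.
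In particular, $\cO_{\bP^1}(\delta)$ has a $\cP_\gamma$-connection of weight $1$.
Since it has no ordinary connection, the extension does not split.
Now suppose $\cO_{\bP^1}(a)$ has a $\cP_\gamma$-connection of weight $\mu$.
Then the trivial bundle $\cO_{\bP^1}(a)^{\delta} \otimes \cO_{\bP^1}(\delta)^{-a}$ has a $\cP_\gamma$-connection $\nabla$ of weight $\delta\mu - a$.
If this number were nonzero, the section $\nabla(1)$ would split the extension. Hence $a = \delta\mu$.

Write $\gamma^*F = \bigoplus_a M_a \otimes \cO_{\bP^1}(a)$.
The endomorphism $\gamma^*\varphi$ is block triangular, and we choose bases of the spaces $M_a$ that make its diagonal blocks triangular.
Each of the resulting line summands inherits a $\cP_\gamma$-connection of weight $\lambda$, hence has degree $\delta\lambda$.

The lines on $X$ through a given point are cut out in $\bP^{n+c-1}$ by $\sum d_j \le n + c - 1$ equations, so $X$ contains a line.
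Taking $\delta = 1$ we see that $\lambda \in \bZ$.
Thus $F(-\lambda)$ has trivial pullback along every morphism $\bP^1 \to X$.
By the theorem of Biswas and dos Santos~\cite{BdS}, a vector bundle with this property
on a smooth projective rationally connected variety is trivial.
Since Fano varieties are rationally connected~\cite{KMM}, the lemma follows.
\end{proof}

\subsection{The bundle $\cQ$}

The resolution of $\cP$ involves the bundles $\cO(-d_j)$, which may be very negative.
We now enlarge $\cP$ to get rid of them.

\begin{prop}
\label{prop:q}
There is a vector bundle $\cQ$ on $X$ and there are exact sequences
\begin{gather}
\label{eq:q-resolution}
0 \to \cO(-2)^{\oplus a} \to \cO(-1)^{\oplus b} \to \cQ \to 0,\\
\label{eq:pqc}
0 \to \cP \to \cQ \to \cC \to 0
\end{gather}
with the following properties.

$(i)$ The sheaf $\cC$ is a subbundle of a trivial bundle $W \otimes \cO$, and $H^0(X,\cC) = 0$.

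$(ii)$ For each $2 \le t \le d_1$ the composition $\cP \to \cQ \to \cO(-2)^{\oplus a}[1]$
factors through a direct sum of copies of $\cO(-t)[1]$.
\end{prop}
\begin{proof}
Powers of the irrelevant ideal of $\Sym V^*$ have linear free resolutions.
Hence for each $d \ge 2$ there is a bounded exact complex of vector bundles on $\bP(V)$ of the form
\begin{equation*}
\dots \to W_2^* \otimes \cO(-2) \to W_1^* \otimes \cO(-1) \to \Sym^{d-2}V^* \otimes \cO \to \cO(d-2) \to 0.
\end{equation*}
We dualize it, twist by $\cO(-2)$, restrict to $X$, and take the sum over $d = d_1,\dots,d_c$.
The result is an exact sequence
\begin{equation}
\label{eq:linear}
0 \to \cN^* \xrightarrow{\ \nu\ } \cB_2 \xrightarrow{\ \beta\ } \cB_1 \to W \otimes \cO
\end{equation}
with maps of constant rank, where $\cB_i$ is a sum of copies of $\cO(-i)$.
The components of $\nu$ on the summand $\cO(-d_j)$ are all the monomials of degree $d_j - 2$.

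Let $\cC$ be the image of the last map in~\eqref{eq:linear}.
By~\eqref{eq:acm} and $n \ge 3$ we have
\begin{equation*}
H^0(X,\cB_1) = H^1(X,\cB_2) = H^2(X,\cN^*) = 0,
\end{equation*}
hence $H^0(X,\cC) = 0$. This gives $(i)$.

Each partial derivative of $f_j$ is a sum of products of linear forms and monomials of degree $d_j - 2$.
Therefore $df = g \circ \nu$ for some $g \colon \cB_2 \to V^* \otimes \cO(-1)$, and we have a commutative diagram with exact rows
\begin{equation*}
\xymatrix{
0 \ar[r] & \cN^* \ar[r]^-{\nu} \ar[d]_{df} & \cB_2 \ar[r] \ar[d]^{(g,\beta)} & \Ima\beta \ar[r] \ar[d] & 0 \\
0 \ar[r] & V^* \otimes \cO(-1) \ar[r] & (V^* \otimes \cO(-1)) \oplus \cB_1 \ar[r] & \cB_1 \ar[r] & 0.
}
\end{equation*}
The outer vertical arrows are injective with cokernels $\cP$ and $\cC$.
Define $\cQ$ as the cokernel of the middle one. The snake lemma gives~\eqref{eq:q-resolution} and~\eqref{eq:pqc}.

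By the left square, the composition $\cP \to \cQ \to \cB_2[1]$ factors through $\nu[1] \colon \cN^*[1] \to \cB_2[1]$.
A monomial of degree $d_j - 2$ is a product of monomials of degrees $d_j - t$ and $t - 2$,
so $\nu$ factors through a sum of copies of $\cO(-t)$. This gives $(ii)$.
\end{proof}

We fix such a bundle $\cQ$, so that $\Omega_X \subset \cP \subset \cQ$ are subbundles,
and denote by $w \colon \cQ \to W \otimes \cO$ the map with kernel $\cP$ and image $\cC$.

\section{A splitting criterion}
\label{section:splitting}

In this section we show that a subcategory of $\Db(X)$ whose objects carry functorial $\cQ$-connections is generated by a line bundle.

\subsection{Jets}

We attach to a kernel $K \in \Db(X \times X)$ the functor $\Phi_K = p_{2*}(p_1^*(-) \otimes K)$.
Let $\Delta \colon X \to X \times X$ be the diagonal and let $\cO_{2\Delta}$ be the structure sheaf of its first infinitesimal neighborhood.
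Pushing out the Atiyah extension $0 \to \Delta_*\Omega_X \to \cO_{2\Delta} \to \Delta_*\cO \to 0$ along $\Omega_X \to \cQ$, we obtain an exact sequence
\begin{equation*}
0 \to \Delta_*\cQ \to \cJ \to \Delta_*\cO \to 0.
\end{equation*}
The functor $J = \Phi_\cJ$ is exact on coherent sheaves, and it comes with a functorial distinguished triangle
\begin{equation}
\label{eq:jets}
E \otimes \cQ \to J(E) \to E \to E \otimes \cQ[1],
\end{equation}
whose last arrow factors through $E \otimes \Omega_X[1]$.

If $F$ is a sheaf, the formula $\sigma(s) = p_1^*s \otimes 1$ defines a $\bC$-linear section $\sigma$ of the projection $J(F) \to F$,
and $\sigma(gs) = g\sigma(s) + s \otimes dg$.
Hence any $\cO$-linear left inverse $r \colon J(F) \to F \otimes \cQ$ of the first arrow in~\eqref{eq:jets}
gives a $\cQ$-connection $\nabla = r \circ \sigma$.

Since $w$ vanishes on $\Omega_X$, there is a morphism $\cJ \to \Delta_*(W \otimes \cO)$
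that equals $w$ on $\Delta_*\cQ$ and is zero on $\cO_{2\Delta}$.
It induces functorial morphisms
\begin{equation*}
\tilde w_E \colon J(E) \to E \otimes W,
\end{equation*}
which restrict to $\id \otimes w$ on $E \otimes \cQ$ and satisfy $\tilde w_F \circ \sigma = 0$ for any sheaf $F$.

For a smooth projective variety $T$ we also apply $J$, as well as tensor products with bundles on $X$,
to objects of $\Db(T \times X)$ along the second factor. The triangle~\eqref{eq:jets} exists for such objects too.

\begin{lemma}
\label{lemma:atiyah}
Let $K \in \Db(T \times X)$. Assume that
\begin{equation*}
\Ext^1(K,K(-1)) = 0
\qquad\text{and}\qquad
\Ext^2(K,K(-t)) = 0 \quad\text{for some $2 \le t \le d_1$}.
\end{equation*}
Then the morphism $K \otimes \cQ \to J(K)$ has a left inverse.
\end{lemma}
\begin{proof}
We must show that the last arrow $\xi \in \Ext^1(K,K \otimes \cQ)$ of~\eqref{eq:jets} is zero.
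By~\eqref{eq:q-resolution} and the first assumption, the map
\begin{equation*}
\Ext^1(K,K \otimes \cQ) \to \Ext^2(K,K(-2))^{\oplus a}
\end{equation*}
is injective.
The arrow $\xi$ factors through $K \otimes \cP[1]$, so by Proposition~\ref{prop:q}$(ii)$
its image factors through a sum of copies of $K(-t)[2]$. This image vanishes by the second assumption.
\end{proof}

\subsection{Subcategories with a connection}

We call a full triangulated subcategory \textsf{thick} if it is closed under direct summands.

\begin{definition}
A \textsf{connection} on a thick subcategory $\fa \subset \Db(X)$ is a choice of left inverses
$r_E \colon J(E) \to E \otimes \cQ$ of the first arrow in~\eqref{eq:jets}, functorial in $E \in \fa$.
\end{definition}

All three theorems of the Introduction rest on the next statement.

\begin{prop}
\label{prop:criterion}
A nonzero thick subcategory $\fa \subset \Db(X)$ that admits a connection is equal to $\langle \cO(k) \rangle$ for some $k \in \bZ$.
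\end{prop}
\begin{proof}
Since $J$ commutes with taking cohomology sheaves, the morphisms $r_E$ induce $\cQ$-connections $\nabla$
on the cohomology sheaves $\cH^i(E)$ of all objects $E \in \fa$.
By functoriality, morphisms in $\fa$ induce horizontal morphisms of these sheaves.

Fix a nonzero $E \in \fa$ and set $H = \bigoplus_i \cH^i(E)$.
By Lemma~\ref{lemma:horizontal} this is a vector bundle; we write $H_x$ for its fiber at $x$.
Let $M^q$ be the image of the map
\begin{equation*}
\Hom(E,E[q]) \to \bigoplus_i \Hom(\cH^i(E),\cH^{i+q}(E)),
\end{equation*}
and set $M = \bigoplus_q M^q \subset \End(H)$.
Applying Lemma~\ref{lemma:horizontal} to each $M^q$ we see that
\begin{equation}
\label{eq:injective}
\text{the evaluation map $M \to \End(H_x)$ is injective for every $x \in X$.}
\end{equation}

First, we check that $\nabla$ takes values in $H \otimes \cP$.
The morphism
\begin{equation*}
(\id \otimes w) \circ r_E - \tilde w_E \colon J(E) \to E \otimes W
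\end{equation*}
vanishes on $E \otimes \cQ$, hence it is the composition of $J(E) \to E$ with some $u \colon E \to E \otimes W$.
Passing to cohomology sheaves and composing with $\sigma$, we find that $(\id \otimes w) \circ \nabla$ is the map induced by $u$.
Thus it is an element $\bar u \in M^0 \otimes W$.
The image of $w$ is $\cC$, so the value of $\bar u$ at $x$ lies in $\End(H_x) \otimes \cC_x$.
By~\eqref{eq:injective} it follows that $\bar u \in M^0 \otimes \cC_x$ for every $x$. But in $W$ we have
\begin{equation*}
\bigcap_{x \in X} \cC_x = H^0(X,\cC) = 0
\end{equation*}
by Proposition~\ref{prop:q}$(i)$. So $\bar u = 0$, and $\nabla$ is a $\cP$-connection.
By Lemma~\ref{lemma:split} each $\cH^i(E)$ is a sum of line bundles, and we can write
\begin{equation*}
H \cong \cO(k_1) \oplus \dots \oplus \cO(k_\rho).
\end{equation*}

Next, we check that all $k_s$ are equal. Consider the spectral sequence
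\begin{equation*}
\mathbf{E}_2^{p,q} = \bigoplus_i \Ext^p(\cH^i(E),\cH^{i+q}(E)) \ \Longrightarrow\ \Ext^{p+q}(E,E).
\end{equation*}
By~\eqref{eq:acm} it is concentrated in the columns $p = 0$ and $p = n$.
Therefore $M = \bigoplus_q \mathbf{E}_\infty^{0,q}$ is the kernel of a differential $\End(H) \to \Ext^n(H,H)$.
Set $h(t) = \dim H^0(X,\cO(t))$. Using Serre duality we obtain
\begin{equation}
\label{eq:count}
\dim M \ \ge\ \sum_{s,s' = 1}^\rho \big( h(k_s - k_{s'}) - h(k_s - k_{s'} - m) \big).
\end{equation}
The difference $h(t) - h(t-m)$ equals $0$ for $t < 0$ and $1$ for $t = 0$.
If $t > 0$ and $Y \subset X$ is a smooth hyperplane section, then
\begin{equation*}
h(t) - h(t-m) \ge h(t) - h(t-1) = \dim H^0(Y,\cO_Y(t)) \ge n \ge 3.
\end{equation*}
Hence, unless all $k_s$ are equal, the right side of~\eqref{eq:count} is greater than $\rho^2$.
This would contradict~\eqref{eq:injective}.

We have shown that $E \in \langle \cO(k) \rangle$ for some $k$.
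Applying this to direct sums, we see that $k$ does not depend on $E$.
Since $\fa$ is thick and nonzero, it coincides with $\langle \cO(k) \rangle$.
\end{proof}

The first application is a criterion for a single complex.

\begin{cor}
\label{cor:complex}
Let $E \in \Db(X)$ satisfy $\Ext^\bullet(E,E(-1)) = \Ext^\bullet(E,E(-2)) = 0$.
Then $E$ is a direct sum of shifts of one line bundle $\cO(k)$.
\end{cor}
\begin{proof}
Let $\fa$ be the thick subcategory generated by $E$.
We have $\Ext^\bullet(F,F'(-t)) = 0$ for $F,F' \in \fa$ and $t = 1,2$.
By Lemma~\ref{lemma:atiyah} there is a left inverse $r_F$ for each $F \in \fa$.
For a morphism $\varphi \colon F \to F'$ the difference $(\varphi \otimes \id) \circ r_F - r_{F'} \circ J(\varphi)$
vanishes on $F \otimes \cQ$, so it comes from $\Hom(F,F' \otimes \cQ)$.
This space is zero by~\eqref{eq:q-resolution}.
Thus $\fa$ has a connection, and Proposition~\ref{prop:criterion} applies.
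\end{proof}

\begin{cor}
\label{cor:third-block}
If $\fa \subset \Db(X)$ is a nonzero thick subcategory and the sequence $\fa, \fa(1), \fa(2)$ is semiorthogonal,
then $\fa = \langle \cO(k) \rangle$ for some $k$.
In particular, in any Lefschetz decomposition~\eqref{eq:lefschetz} of length $l \ge 3$
we have $\cA_2 = \dots = \cA_{l-1} = \langle \cO(k) \rangle$.
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:complex} to the objects of $\fa$ and to their direct sums.
For the second claim take $\fa = \cA_2$.
\end{proof}

\section{Primitive subcategories}
\label{section:primitive}

In this section we deal with admissible subcategories $\fa \subset \Db(X)$ for which only the pair $\fa,\fa(1)$ is assumed semiorthogonal.
The groups $\Ext^2(E,E(-t))$ need not vanish for all $E \in \fa$, so we apply Lemma~\ref{lemma:atiyah} to the projection kernel instead.

\subsection{Projection kernels and Hochschild homology}

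Let $\alpha \colon \fa \to \Db(X)$ be the embedding of an admissible subcategory, with left adjoint $\alpha^*$ and right adjoint $\alpha^!$.
Denote by $\Db(T) \boxtimes \fa$ the thick subcategory of $\Db(T \times X)$ generated by the objects $G \boxtimes E$ with $E \in \fa$.
By~\cite[Theorem~7.1]{Ku11} the functor $\alpha\alpha^*$ is given by a kernel $K_\fa \in \Db(X) \boxtimes \fa$,
the corresponding component of the structure sheaf of the diagonal. Set
\begin{equation*}
\Gamma_\fa^i(t) = \Ext^i(K_\fa,K_\fa(-t)).
\end{equation*}

\begin{prop}
\label{prop:kernel}
Let $\fa \subset \Db(X)$ be a nonzero admissible subcategory.
If $\Gamma_\fa^1(1) = 0$ and $\Gamma_\fa^2(t) = 0$ for some $2 \le t \le d_1$, then $\fa = \langle \cO(k) \rangle$ for some $k$.
\end{prop}
\begin{proof}
Lemma~\ref{lemma:atiyah} gives a left inverse $J(K_\fa) \to K_\fa \otimes \cQ$.
It induces a morphism of functors $J \circ \alpha\alpha^* \to \alpha\alpha^*(-) \otimes \cQ$, whose restriction to $\fa$ is a connection.
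We conclude by Proposition~\ref{prop:criterion}.
\end{proof}

For $t = m$ the groups $\Gamma_\fa^\bullet(t)$ are an intrinsic invariant of $\fa$.
Recall that $\fa$, with its induced enhancement, is a smooth and proper dg category.
Its Hochschild homology is $\HH_j(\fa) = \Ext^{-j}(\id_\fa,\bS_\fa)$,
where $\bS_\fa$ is the Serre functor and morphisms are computed in the derived category of dg bimodules.

\begin{lemma}[{cf.~\cite[Section~4]{Ku09}}]
\label{lemma:hh}
We have $\Gamma_\fa^i(m) \cong \HH_{n-i}(\fa)$.
\end{lemma}
\begin{proof}
By~\cite{To}, morphisms between kernels on $X \times X$ are the same as derived morphisms between the corresponding dg functors.
Since $\bS_X = - \otimes \cO(-m)[n]$, we obtain
\begin{equation*}
\Gamma_\fa^i(m) \cong
\Ext^{i-n}(\alpha\alpha^*,\bS_X\alpha\alpha^*) \cong
\Ext^{i-n}(\alpha,\bS_X\alpha) \cong
\Ext^{i-n}(\id_\fa,\alpha^!\bS_X\alpha).
\end{equation*}
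Here we used the two adjunctions and the isomorphism $\alpha^*\alpha \cong \id_\fa$.
Finally, $\alpha^!\bS_X\alpha \cong \bS_\fa$.
\end{proof}

Morphisms from the identity to the Serre functor were used to constrain semiorthogonal decompositions by Kawatani and Okawa~\cite{KO}.
In our case most of these morphisms vanish on $\fa$ for parity reasons.

\begin{prop}
\label{prop:vanishing}
Let $\fa \subset \Db(X)$ be an admissible subcategory such that the pair $\fa, \fa(1)$ is semiorthogonal. Then
\begin{equation*}
\Gamma_\fa^\bullet(1) = \Gamma_\fa^\bullet(m-1) = 0
\qquad\text{and}\qquad
\Gamma_\fa^i(m) = 0 \quad\text{for $i \ne n$}.
\end{equation*}
\end{prop}
\begin{proof}
For $E,F \in \fa$ we have $\Ext^\bullet(E,F(-1)) = 0$ by assumption.
The space $\Ext^\bullet(E,F(1-m))$ is Serre dual to $\Ext^\bullet(F(1),E)$, so it vanishes as well.
Since $K_\fa \in \Db(X) \boxtimes \fa$, the first claim follows from the K\"unneth formula.

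By Lemma~\ref{lemma:hh}, the second claim says that $\HH_j(\fa) = 0$ for $j \ne 0$.
Let $Y \subset X$ be a smooth hyperplane section.
The triangle $F(-1) \to F \to F \otimes \cO_Y$ shows that restriction to $Y$ is fully faithful on $\fa$.
As $\fa$ is saturated, its image in $\Db(Y)$ is admissible~\cite{BK}.
Hochschild homology is additive for semiorthogonal decompositions~\cite[Section~7]{Ku09}.
So, by the Hochschild--Kostant--Rosenberg theorem, $\HH_j(\fa)$ is a direct summand of both
\begin{equation*}
\bigoplus_{p - q = j} H^q(X,\Omega_X^p)
\qquad\text{and}\qquad
\bigoplus_{p - q = j} H^q(Y,\Omega_Y^p).
\end{equation*}
Let $j \ne 0$. By the Lefschetz hyperplane theorem only terms with $p + q = n$ can contribute to the first sum,
and only terms with $p + q = n - 1$ to the second.
Since $p + q \equiv j \pmod 2$, one of the two sums is zero.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:primitive} and~\ref{thm:all}}

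We start with the second of these.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:all}}]
Let $\fa$ be as in the statement. Set $t = 2$ if $m = 2$, and $t = m - 1$ if $m \ge 3$.
In both cases $2 \le t \le d_1$.
Since $n \ge 3$, Proposition~\ref{prop:vanishing} gives $\Gamma_\fa^1(1) = \Gamma_\fa^2(t) = 0$.
Hence $\fa = \langle \cO(k) \rangle$ by Proposition~\ref{prop:kernel}.

If~\eqref{eq:lefschetz} is a Lefschetz decomposition with $l \ge 2$, this applies to $\fa = \cA_1$.
So all blocks except $\cA_0$ are equal to $\langle \cO(k) \rangle$, and the decomposition has the form~\eqref{eq:list}.
Conversely, \eqref{eq:list} is a Lefschetz decomposition because $\cO(k) \in \cA_0$ for $l \le m$.

For fixed $k$ the block $\cA_0$ strictly decreases as $l$ grows, so a minimal decomposition has $l = m$.
For $l = m$ the only line bundle $\cO(j)$ contained in $\cA_0$ is $\cO(k)$.
Thus the first blocks for different $k$ are incomparable, and all these decompositions are minimal.
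\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:primitive}}]
For $m \ge 3$ this follows from Corollary~\ref{cor:third-block}.
For $m = 2$ the inequality $m \le d_1 + 1$ holds, and we use Theorem~\ref{thm:all}.
\end{proof}

\section{Residual categories of hypersurfaces}
\label{section:hypersurfaces}

In this section $i \colon X \to \bP^{n+1}$ is a smooth hypersurface of degree $d \ge 3$, so that $n = m + d - 2$.
Theorem~\ref{thm:primitive} identifies the last block of a Lefschetz decomposition of length $m$.
What is left of the other blocks lies in $\cR_X$, and there we can pass from the twist by $\cO(-m)$ to a small twist.
The next lemma is a form of the periodicity behind the fractional Calabi--Yau property of $\cR_X$ proved in~\cite{Ku19}.

\begin{lemma}
\label{lemma:periodicity}
Let $T$ be a smooth projective variety and let $K \in \Db(T) \boxtimes \cR_X$. Then
\begin{equation*}
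\Ext^j(K,K(-t)) \cong \Ext^{j+2}(K,K(-t-d))
\qquad\text{for $0 \le t \le m - d$ and all $j$}.
\end{equation*}
\end{lemma}
\begin{proof}
We use the letter $i$ also for the embedding of $T \times X$ into $T \times \bP^{n+1}$.
In view of the standard triangle
\begin{equation*}
i^*i_*K \to K \to K(-d)[2],
\end{equation*}
we need to show that $\Ext^\bullet(K,i^*i_*K(-t)) = 0$.
By the K\"unneth formula it is enough to check that $\Ext^\bullet(E,i^*i_*F(-t)) = 0$ for $E,F \in \cR_X$.

The line bundles $\cO(-d),\dots,\cO(m-1)$ form a full exceptional collection on $\bP^{n+1}$.
By adjunction $i_*F$ is right orthogonal to the last $m$ of them, so $i_*F \in \langle \cO(-d),\dots,\cO(-1) \rangle$.
Hence $i^*i_*F(-t)$ lies in the subcategory generated by the $\cO_X(-s)$ with $1 \le s \le m$.
For such $s$ the space $\Ext^\bullet(E,\cO_X(-s))$ is Serre dual to $\Ext^\bullet(\cO_X(m-s),E) = 0$.
\end{proof}

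\begin{prop}
\label{prop:residual}
If $\fa \subset \cR_X$ is an admissible subcategory and the pair $\fa,\fa(1)$ is semiorthogonal in $\Db(X)$, then $\fa = 0$.
\end{prop}
\begin{proof}
Write $m = e + sd$ with $1 \le e \le d$ and $s \ge 0$.

Assume first that $e = 1$. For any $E \in \fa$, Serre duality and Lemma~\ref{lemma:periodicity} give
\begin{equation*}
\Hom(E,E)^* \cong \Ext^n(E,E(-m)) \cong \Ext^{n-2s}(E,E(-1)) = 0,
\end{equation*}
so $E = 0$.

Now assume $e \ge 2$. Lemma~\ref{lemma:periodicity} applied to $K_\fa$ gives $\Gamma_\fa^2(e) \cong \Gamma_\fa^{2s+2}(m)$.
Since $d \ge 3$, we have
\begin{equation*}
n = e + (s+1)d - 2 \ge 3(s+1) > 2s + 2.
\end{equation*}
Therefore $\Gamma_\fa^2(e) = 0$ and $\Gamma_\fa^1(1) = 0$ by Proposition~\ref{prop:vanishing}.
If $\fa \ne 0$, Proposition~\ref{prop:kernel} with $t = e$ shows that $\fa = \langle \cO(k) \rangle$.
But then $\cO(k) \in \cR_X$, so the $m$ bundles $\cO(k), \cO(k-1), \dots, \cO(k-m+1)$ are acyclic.
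This is impossible, as only $m - 1$ of the bundles $\cO(t)$ are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:hypersurface}}]
Let~\eqref{eq:lefschetz} be a Lefschetz decomposition of length $m$.
Its last block is primitive, so by Theorem~\ref{thm:primitive} we may assume after a twist that $\cA_{m-1} = \langle \cO \rangle$.
As in~\cite[Proposition~2.10]{KS}, we pass to the residual category by setting $\fa = \cA_1 \cap \cO^\perp$,
so that $\cA_1 = \langle \fa, \cO \rangle$.
For $1 \le j \le m-1$ we have $\cO(j) \in \cA_j(j)$, while $\fa \subset \cA_0$. Hence $\fa \subset \cR_X$.
The pair $\fa, \fa(1)$ is semiorthogonal, because $\fa(1) \subset \cA_1(1)$.
By Proposition~\ref{prop:residual} we get $\fa = 0$.
Thus $\cA_1 = \dots = \cA_{m-1} = \langle \cO \rangle$, and the decomposition is the standard one.

To prove minimality, let~\eqref{eq:lefschetz} be any Lefschetz decomposition with
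\begin{equation*}
\cA_0 \subset \langle \cR_X, \cO \rangle = \langle \cO(1),\dots,\cO(m-1) \rangle^\perp.
\end{equation*}
For $0 \le j \le m - 2$ there are no nonzero morphisms from $\cO(m-1)$ to $\cA_0(j)$, hence none to $\cA_j(j)$.
As the blocks generate $\Db(X)$, the length must be $m$.
By the first part of the proof, the decomposition is the twist of the standard one by some $\cO(k)$.
Then $\cO(k) \in \cA_0$, so the bundles $\cO(k-1),\dots,\cO(k-m+1)$ are acyclic, and $k = 0$.
\end{proof}

\begin{rmk}
By~\cite[Theorem~2.8]{KS}, the twist by $\cO(1)$ followed by the left mutation through $\cO$ is an autoequivalence of $\cR_X$
whose $m$-th power is the inverse Serre functor up to shift.
By~\cite[Proposition~2.10]{KS}, Lefschetz decompositions of $\cR_X$ with respect to this autoequivalence
correspond to Lefschetz decompositions of $\Db(X)$ of length $m$ whose last block contains $\cO$.
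So Theorem~\ref{thm:hypersurface} shows that the only Lefschetz decomposition of $\cR_X$ is the one with a single block.
\end{rmk}

\end{document}
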